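# A short proof of the correspondence between admixture and mixture of product models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Chakraborty, Terhorst and Nguyen showed that Latent Dirichlet Allocation and mixtures of products of multinomials determine each other through two sums over set partitions. We prove both formulae by reading one recursion in two directions, and we obtain the recursion from the definition of the rising factorial. No generating function, Möbius inversion or cancellation of terms is needed. We also give short, self-contained proofs of the two principal consequences of the correspondence, the inverse bounds and the posterior contraction rates. These proofs yield slightly more than was originally stated. The over-fitted inverse bound holds with $2K_0$ words per document for any number of fitted topics, and with two words under the anchor-word condition. The contraction rates allow the true topics to lie on the boundary of the simplex.

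*MSC:* Primary 62F15, 62E10; secondary 62G20.

*Keywords:* Dirichlet moments, Latent Dirichlet Allocation, mixture models, inverse bounds, contraction rate.

## 1. Introduction

The parameters of a hierarchical model are observed only through layers of latent variables, and integrating out these layers usually leaves a likelihood that is hard to analyze. An exact reduction to a model with fewer layers is therefore valuable. Do, Chakraborty, Terhorst and Nguyen [8] found such a reduction for Latent Dirichlet Allocation (LDA) [3]. Their main theorem expresses the law of an LDA document through the marginals of a mixture of product distributions, and conversely. From it they derive lower bounds on the distance between two models in terms of their parameters, called *inverse bounds*, and then posterior contraction rates.

The purpose of this paper is to give a simpler proof of this correspondence (Theorem 1). The only fact we use about the Dirichlet distribution is the value of its monomial moments, which are ratios of rising factorials. Repeatedly splitting off the last factor of a rising factorial gives a recursion that links the two models (Lemma 1). Solving it for the LDA term gives one formula, and solving it for the mixture term gives the other.

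The statistical conclusions of [8] can be reached by similarly short arguments, and we include them so that the whole route from the correspondence to the rates is self-contained. The inverse bounds (Theorem 2) follow by integrating a few explicit polynomials. The contraction rates (Theorem 3) follow because the likelihood is a polynomial with nonnegative coefficients. Theorems 1–3 below contain the theorems with the same numbers in [8]. As there, the concentration parameter is known in the statistical results. We do not revisit the Kruskal-rank criteria or the estimation of a single document's allocation.

Section 2 treats the correspondence and compares the proof with earlier ones. Sections 3 and 4 present the inverse bounds and the rates, which are proved in Appendices A and B. Section 5 is a brief discussion, and Section 6 proves Lemma 1.

### 1.1. Notations

We write $[K]=\{1,\dots,K\}$, $\Delta^{V-1}$ for the probability simplex in $\mathbb R^V$, and $\|\cdot\|$ for the Euclidean norm. The rising factorial is $a^{[n]}=a(a+1)\cdots(a+n-1)$, with $a^{[0]}=1$. The set of unordered partitions of $[N]$ into $n$ nonempty blocks is $\mathcal P(N,n)$. For a Dirichlet parameter $\alpha$, put $\bar\alpha=\sum_k\alpha_k$ and $\tilde\alpha=\alpha/\bar\alpha$.

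For probability functions $p,p'$, let $d_{TV}=\frac12\sum|p-p'|$ and $d_H^2=1-\sum\sqrt{pp'}$, so that $d_{TV}\le\sqrt2\,d_H$. The Wasserstein distance of order $r$ is $W_r$. The set of probability measures on $\Delta^{V-1}$ with at most $K$ atoms is $\mathcal O_K$.

## 2. The correspondence between LDA and mixture models

### 2.1. The two models and their marginals

Fix topics $\theta_1,\dots,\theta_K\in\Delta^{V-1}$, a parameter $\alpha\in(0,\infty)^K$ and a document $x\in[V]^N$. In the mixture model, all words come from a single topic drawn from $\tilde\alpha$. The words in the positions $S\subseteq[N]$ thus have probability

$$
p^{\mathscr M}(x_S)=\sum_{k=1}^K\tilde\alpha_k\prod_{j\in S}\theta_{kx_j}. \tag{1}
$$

In LDA, one draws $q\sim\mathrm{Dir}_\alpha$, then independent labels $z_j\sim q$, and then the $j$th word from $\theta_{z_j}$. Dirichlet's integral gives

$$
\mathbb E\prod_{j\in S}q_{z_j}=\frac{H_z(S)}{\bar\alpha^{[|S|]}},\qquad\text{where}\quad H_z(S)=\prod_{k=1}^K\alpha_k^{[\#\{j\in S:\ z_j=k\}]}.
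$$

Therefore

$$
p^{\mathscr L}(x_S)=\frac1{\bar\alpha^{[|S|]}}\sum_{z\in[K]^S}H_z(S)\prod_{j\in S}\theta_{z_jx_j}. \tag{2}
$$

We also use (1) and (2) when some of the $\alpha_k$ vanish. The corresponding topics then drop out.

### 2.2. A recursion for Dirichlet moments

Set $L(\varnothing)=1$, and for nonempty $S\subseteq[N]$ set

$$
L(S)=\bar\alpha^{[|S|]}\,p^{\mathscr L}(x_S),\qquad M(S)=\bar\alpha\,(|S|-1)!\;p^{\mathscr M}(x_S).
$$

**Lemma 1.** *For every $S\subseteq[N]$ and every $i\in S$,*

$$
L(S)=\sum_{B:\ i\in B\subseteq S}M(B)\,L(S\setminus B). \tag{3}
$$

The proof takes a few lines and is given in Section 6.

### 2.3. Reading the recursion in both directions

**Theorem 1.** *For all $N,K,V$, all $\alpha$ and $\theta_1,\dots,\theta_K$ as above, and all $x\in[V]^N$,*

$$
p^{\mathscr L}(x)=\frac1{\bar\alpha^{[N]}}\sum_{n=1}^N\bar\alpha^{\,n}\sum_{(S_1,\dots,S_n)\in\mathcal P(N,n)}\ \prod_{i=1}^n(|S_i|-1)!\;p^{\mathscr M}(x_{S_i}), \tag{4}
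$$

*and*

$$
p^{\mathscr M}(x)=\frac1{(N-1)!\,\bar\alpha}\sum_{n=1}^N(-1)^{n-1}(n-1)!\sum_{(S_1,\dots,S_n)\in\mathcal P(N,n)}\ \prod_{i=1}^n\bar\alpha^{[|S_i|]}\,p^{\mathscr L}(x_{S_i}). \tag{5}
$$

*Proof.* Start from $L([N])$ and apply (3), with $i=\min S$, until no factor $L$ of a nonempty set remains. Each step removes the block containing the smallest remaining position. Hence $L([N])$ is the sum of $M(S_1)\cdots M(S_n)$ over all partitions of $[N]$, each occurring once. This is (4).

For the converse, take $i=1$ in (3), isolate the term $B=S$, and write $T=S\setminus B$ in the other terms:

$$
M(S)=L(S)-\sum_{\varnothing\ne T\subseteq S\setminus\{1\}}L(T)\,M(S\setminus T)\qquad(1\in S). \tag{6}
$$

Start from $M([N])$ and apply (6) until no factor $M$ remains. Each step either stops, or removes a block not containing $1$ and changes the sign. Hence $M([N])$ is the sum of $(-1)^{n-1}L(S_1)\cdots L(S_n)$ over all *ordered* partitions of $[N]$ whose last block contains $1$. A partition into $n$ blocks has $(n-1)!$ such orderings. This is (5). ∎

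**Remark 1.**

(i) Take $V=K$ and let $\theta_k$ be the $k$th unit vector. Then $p^{\mathscr L}$ is the Dirichlet moment tensor of order $N$, and $p^{\mathscr M}$ is the diagonal tensor with diagonal $\tilde\alpha$. The two tensor decompositions of [8, Lemma 1] are thus a special case of Theorem 1.

(ii) For $N=3$, equation (6) reads
$$M(123)=L(123)-L(23)M(1)-L(2)M(13)-L(3)M(12).$$
Each of the last two terms contributes $+L(1)L(2)L(3)$. This accounts for the coefficient $2$ in the third-order formula of [1].

By (1) and (4), for fixed $\bar\alpha$ both models depend on the parameters only through the measure $G=\sum_k\tilde\alpha_k\delta_{\theta_k}$. From now on we fix $\bar\alpha$ and write $p^{\mathscr L}_{G,N}$ and $p^{\mathscr M}_{G,N}$. The correspondence will be used in the following form.

**Corollary 1.** *Let $f$ be a polynomial on $\mathbb R^V$. There is a constant $C(f,\bar\alpha)$ such that, for all $N\ge\deg f$ and all finitely supported probability measures $G,G_0$ on $\Delta^{V-1}$,*

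$$
\Big|\int f\,d(G-G_0)\Big|\le C(f,\bar\alpha)\;d_{TV}\big(p^{\mathscr L}_{G,N},p^{\mathscr L}_{G_0,N}\big).
$$

*The same holds with $\mathscr M$ in place of $\mathscr L$.*

*Proof.* It suffices to treat a monomial $f(t)=t_{x_1}\cdots t_{x_s}$ with $1\le s\le N$. Then $\int f\,dG=p^{\mathscr M}_{G,s}(x)$ is a marginal probability, which settles the mixture case. By (5), it is also a fixed polynomial in marginal probabilities of $p^{\mathscr L}_{G,N}$. These lie in $[0,1]$, and each changes by at most $d_{TV}$ when $G$ is replaced by $G_0$. A polynomial is Lipschitz on a cube, so the claim follows. ∎

### 2.4. Remarks on related work

Formula (4) is a form of the classical description of a Dirichlet sample by the Ewens partition; see [12]. Formula (5) appears in [1] for $N\le3$ and in [8] for all $N$. In [8] the two formulae have separate proofs at the level of tensors. The first uses Stirling numbers of the first kind. The second uses an induction when all labels agree. When they do not, it groups partitions by bipartite matchings and shows that an alternating sum vanishes by differentiating an auxiliary polynomial.

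Shorter derivations are possible if more theory is assumed. One can multiply $q$ by an independent gamma variable to make its coordinates independent, a device used for LDA in [13]. Then $L$ and $M$ become joint moments and joint cumulants, and Theorem 1 follows from the moment–cumulant formulae [15]. This route needs the gamma representation, the computation of the cumulants, and the exponential formula together with its inversion. Alternatively, Nguyen and Ho [11, Section 2.2] start from the Markov–Krein identity [4] and recover the one-dimensional projected moments of $G$ recursively. To reach (4) and (5) from there, one must still solve the recursion and polarize. The proof given here uses none of these inputs.

We do not claim the recursion itself as new. It is an instance of the usual recursion between moments and cumulants [14], and iterating such a recursion is a standard manipulation. Dello Schiavo and Lytvynov [7] obtain a symmetrized version from a Mecke-type identity. One-dimensional versions appear in [11] and in [8, Proposition 2], where the recursion is deduced *from* the partition formula. The expansion in Section 6 is the algebraic counterpart of building an Ewens permutation one cycle at a time, as in the Feller coupling [2]. The simplification consists in proving the recursion first, directly from (2), and letting it produce both formulae.

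## 3. Identifiability and inverse bounds

Fix $G_0=\sum_{k=1}^{K_0}\tilde\alpha^0_k\delta_{\theta^0_k}$, with distinct atoms and positive weights. An inverse bound is an inequality

$$
W_r^r(G,G_0)\le C\,d_{TV}\big(p^{\mathscr L}_{G,N},p^{\mathscr L}_{G_0,N}\big) \tag{7}
$$

with $C$ independent of $G$. It implies identifiability, since a vanishing right-hand side forces $G=G_0$. By marginalization, it persists with the same constant when $N$ increases.

**Definition 1.** Let $\mathfrak N_1(G_0)$ be the least $N$ for which (7) holds on $\mathcal O_{K_0}$ with $r=1$. For $K>K_0$, let $\mathfrak N_2(G_0,K)$ be the least $N$ for which it holds on $\mathcal O_K$ with $r=2$.

In [8], $\mathfrak N_1$ is defined using measures with exactly $K_0$ atoms, which is equivalent by continuity. The true topics satisfy the *anchor-word condition* if for each $k$ there is a word $v(k)$ with $\theta^0_{kv(k)}>0$ and $\theta^0_{jv(k)}=0$ for all $j\ne k$.

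**Theorem 2.** *The following bounds hold for every $K>K_0$.*

*(a) $\mathfrak N_1(G_0)\le2K_0-1$ and $\mathfrak N_2(G_0,K)\le2K_0$.*

*(b) For linearly independent true topics, $\mathfrak N_1(G_0)\le3$ and $\mathfrak N_2(G_0,K)\le4$.*

*(c) Under the anchor-word condition, $\mathfrak N_1(G_0)\le2$ and $\mathfrak N_2(G_0,K)\le2$.*

*At these document lengths, the constant in (7) depends only on $G_0$ and $\bar\alpha$. The same statements hold for the mixture model.*

The proof is in Appendix A.

**Remark 2.**

(i) In [8], the over-fitted bound in (a) is $K_0+K-1$, which is at least $2K_0$, and the over-fitted bound in (c) is left open. The proof there consists of five arguments by contradiction, each relying on an identifiability theorem. Our proof is direct and assumes no such theorem. The six lengths above agree with the identifiability bounds of Vandermeulen and Scott [16].

(ii) The tools come from the moment problem. Nonnegative polynomials that vanish on the support are used in [6], and interpolating polynomials are used to compare mixing measures in [19]. The role of the interpolation degree is familiar from Prony's method [10]. Lemma 2 below is a quantitative form of the rank argument behind flat extensions [5].

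(iii) For LDA, the closest work is [11], which also integrates polynomials against $G-G_0$. Its inverse bounds concern exact-fitted models with $N\ge2K_0$. They allow an unknown $\bar\alpha$ and track the separation of the topics, which ours do not.

## 4. Posterior contraction rates

Let $X=(X^1,\dots,X^m)$ be independent documents from $p^{\mathscr L}_{G_0,N}$. We fit $K\ge K_0$ topics with a prior $\Pi$ on
$$\xi=(\tilde\alpha,\theta_1,\dots,\theta_K)\in\Delta^{K-1}\times(\Delta^{V-1})^K.$$
One assumption suffices.

**(P)** There are a parameter $\xi^0$ representing $G_0$ and constants $b,c>0$ such that $\Pi(\|\xi-\xi^0\|_\infty\le u)\ge cu^b$ for all $0<u\le1$.

Assumption (P2) of [8] takes independent priors on $\tilde\alpha$ and on the topics, whose supports contain the true values. It requires balls of radius $u$ around support points to have mass at least a constant times $u^{K-1}$ and $u^{V-1}$, respectively. This implies (P) with $b=KV$, where $\xi^0$ is obtained by padding $G_0$ with zero weights and copies of $\theta_1^0$.

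**Theorem 3.** *Assume (P), and let $\epsilon_{m,N}=(\log(mN)/m)^{1/2}$. There is a constant $C$, independent of $m$ and $N$, such that each of the following sets has expected posterior probability $O(1/(mN))$:*

*(a) $\{d_H(p^{\mathscr L}_{G,N},p^{\mathscr L}_{G_0,N})\ge C\epsilon_{m,N}\}$;*

*(b) $\{W_1(G,G_0)\ge C\epsilon_{m,N}\}$, provided $K=K_0$ and $N\ge\mathfrak N_1(G_0)$;*

*(c) $\{W_2(G,G_0)\ge C\epsilon_{m,N}^{1/2}\}$, provided $K>K_0$ and $N\ge\mathfrak N_2(G_0,K)$.*

*In particular, these posterior probabilities tend to zero in probability as $m\to\infty$, whether or not $N$ varies with $m$.*

The proof is in Appendix B.

**Remark 3.**

(i) Assumption (P1) of [8], that the true topics stay away from the boundary of the simplex, is not needed. When $K_0\ge2$, that assumption excludes anchor words. Without it, Theorem 2(c) also yields rates.

(ii) The proof follows the familiar pattern of prior mass against covering number [9], with upper envelopes as in [18] and square roots of likelihood ratios as in [17]. For LDA, one monotonicity property supplies both the covering and a deterministic lower bound on the evidence. No tests or Kullback–Leibler estimates are required.

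## 5. Discussion

The proof of Theorem 1 separates the role of the Dirichlet distribution from the combinatorics. The distribution enters only in Lemma 1. The passage from (3) to the two partition formulae is valid for any pair of set functions satisfying (3) with $L(\varnothing)=1$. Likewise, the proof of Theorem 2 uses the model only through Corollary 1, so it applies to any admixture model for which that corollary holds. We have not tried to optimize the dependence of the constants on $G_0$, or to remove the logarithm in Theorem 3.

## 6. Proof of the Dirichlet moment recursion

*Proof of Lemma 1.* Fix labels $z\in[K]^S$. The identity $a^{[n]}=a\cdot a^{[n-1]}+(n-1)\,a^{[n-1]}$, applied to the factor of $H_z(S)$ with $k=z_i$, says that

$$
H_z(S)=\alpha_{z_i}H_z(S\setminus\{i\})+\sum_{j\in S\setminus\{i\}:\ z_j=z_i}H_z(S\setminus\{i\}).
$$

Expand the $j$th summand by the same rule, with $(S\setminus\{i\},j)$ in place of $(S,i)$, and continue until the sums are empty. We get one term $\alpha_{z_i}H_z(S\setminus B)$ for each list of distinct, equally labelled positions beginning with $i$, where $B$ is the set of listed positions. Each such set can be listed in $(|B|-1)!$ ways, so

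$$
H_z(S)=\sum_{B:\ i\in B\subseteq S}(|B|-1)!\;\alpha_{z_i}\,\mathbf 1\{z\text{ is constant on }B\}\;H_z(S\setminus B).
$$

Multiply by $\prod_{j\in S}\theta_{z_jx_j}$ and sum over $z$. By (2), the left side becomes $L(S)$. On the right, the labels in $B$ contribute $M(B)$ by (1), and the remaining labels contribute $L(S\setminus B)$ by (2). ∎

## Appendix A. Proof of Theorem 2

Let $\varepsilon$ be the total variation distance between the laws of a length-$N$ document under $G$ and $G_0$, in either model. The constants in $\lesssim$ and $O(\cdot)$ depend only on $G_0$, $\bar\alpha$ and polynomials chosen in terms of $G_0$. Pointwise inequalities refer to $t\in\Delta^{V-1}$.

Call polynomials $\ell_1,\dots,\ell_{K_0}$ a *Lagrange family* if $\ell_k(\theta^0_j)=\mathbf 1\{j=k\}$. The next lemma is the only place where the number of atoms of $G$ matters.

**Lemma 2.** *Suppose there is a Lagrange family of degree at most $d$. Let $g$ be a polynomial vanishing at all true topics, and let $N\ge d+\max(d,\deg g)$. Then $\int g^2\,dG\lesssim\varepsilon^2$ for all $G\in\mathcal O_{K_0}$.*

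*Proof.* Put $\Gamma_{jk}=\int\ell_j\ell_k\,dG$ and $y_k=\int g\ell_k\,dG$. Corollary 1 gives $\Gamma=\operatorname{diag}(\tilde\alpha^0)+O(\varepsilon)$ and $y=O(\varepsilon)$. For $\varepsilon$ below a fixed positive threshold, the eigenvalues of $\Gamma$ are therefore at least $\frac12\min_k\tilde\alpha_k^0$. The $\ell_k$ are then linearly independent in $L^2(G)$. This space has dimension at most $K_0$, so they form a basis, and
$$\int g^2\,dG=y^\top\Gamma^{-1}y\lesssim\varepsilon^2 .$$
Above the threshold, the claim holds because $g$ is bounded on the simplex. ∎

*Proof of Theorem 2.*

**Step 1: Transport to the nearest true topic.** Let $\rho(t)=\min_k\|t-\theta_k^0\|$, so that $\rho\le\sqrt2$. Partition the simplex into cells $I_k$ on which $\rho(t)=\|t-\theta^0_k\|$. Move the mass of $G$ in each $I_k$ to $\theta_k^0$, and then correct the weights. For $r=1,2$, the triangle inequality gives

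$$
W_r^r(G,G_0)\lesssim\int\rho^r\,dG+\sum_k|G(I_k)-\tilde\alpha_k^0|.
$$

If $(h_k)$ is a Lagrange family of degree at most $N$, then $\int h_k\,dG=\tilde\alpha^0_k+O(\varepsilon)$ by Corollary 1. Hence

$$
W_r^r(G,G_0)\lesssim\varepsilon+\int\rho^r\,dG+\sum_k\int|h_k-\mathbf 1_{I_k}|\,dG. \tag{8}
$$

**Step 2: Parts (a) and (b).** There is always a Lagrange family of degree $d=K_0-1$, namely

$$
\ell_k(t)=\prod_{j\ne k}\frac{\langle t-\theta_j^0,\ \theta_k^0-\theta_j^0\rangle}{\|\theta^0_k-\theta^0_j\|^2}.
$$

For linearly independent topics, a dual basis gives one with $d=1$. It thus suffices to prove the exact-fitted bound for $N\ge2d+1$ and the over-fitted bound for $N\ge2d+2$.

Replacing $\ell_1$ by $1-\sum_{k>1}\ell_k$, we may assume $\sum_k\ell_k=1$. Define

$$
F(t)=\sum_k\ell_k(t)^2\,\|t-\theta_k^0\|^2,\qquad h_k(t)=\ell_k(t)^2\big(1-2\langle\nabla\ell_k(\theta_k^0),\,t-\theta^0_k\rangle\big).
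$$

Since $\sum_k\ell_k^2\ge1/K_0$, we have $\rho^2\le K_0F$. The Hermite polynomials $h_k$ form a Lagrange family of degree at most $2d+1$, and their gradients vanish at every true topic. Taylor's theorem therefore gives $|h_k-\mathbf 1_{I_k}|\lesssim\rho^2\lesssim\rho^r$. For $N\ge2d+1$, inequality (8) becomes

$$
W_r^r(G,G_0)\lesssim\varepsilon+\int F^{r/2}\,dG .
$$

For $r=2$, note that $F$ has degree at most $2d+2$ and vanishes at the true topics. Corollary 1 gives $\int F\,dG\lesssim\varepsilon$ when $N\ge 2d+2$.

For $r=1$ and $G\in\mathcal O_{K_0}$, note that $F$ is the sum of the squares of the polynomials $\ell_k(t)(t_v-\theta^0_{kv})$. These have degree at most $d+1$ and vanish at the true topics. Lemma 2 gives $\int F^{1/2}dG\le(\int F\,dG)^{1/2}\lesssim\varepsilon$ when $N\ge 2d+1$.

**Step 3: Part (c).** Let $N\ge2$. The anchor words provide a linear Lagrange family $\ell_k(t)=t_{v(k)}/\theta^0_{kv(k)}$ that is *nonnegative* on the simplex. Put

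$$
s=\sum_k\ell_k,\qquad R(t)=\sum_k\ell_k(t)\,\theta_k^0-t,\qquad P=\sum_{j\ne k}\ell_j\ell_k,\qquad h_k=\ell_k(2-\ell_k).
$$

The linear map $R$ and the quadratic $P\ge0$ vanish at the true topics. In particular, $\int P\,dG\lesssim\varepsilon$. The coordinates of $R$ sum to $s-1$, so $|s-1|\lesssim\|R\|$. For each $k$,

$$
t-\theta_k^0=\sum_{j:\,j\ne k}\ell_j\,(\theta_j^0-\theta_k^0)+(s-1)\theta_k^0-R .
$$

Take norms, multiply by $\ell_k$ and sum over $k$. This gives $s\rho\lesssim P+\|R\|$, and so

$$
\rho\le s\rho+\sqrt2\,|1-s|\lesssim P+\|R\|.
$$

The $h_k$ form a quadratic Lagrange family. On $I_k$ we have $|1-h_k|=(1-\ell_k)^2\lesssim\rho^2$. On $I_j$ with $j\ne k$ we have
$$|h_k|\lesssim\ell_k=\ell_j\ell_k+(1-\ell_j)\ell_k\lesssim P+\rho^2 .$$
Since $P$ and $\rho$ are bounded, inserting these estimates in (8) yields

$$
W_r^r(G,G_0)\lesssim\varepsilon+\int\|R\|^r\,dG .
$$

For $r=2$, the integral is $O(\varepsilon)$ by Corollary 1. For $r=1$ and $G\in\mathcal O_{K_0}$, it is $O(\varepsilon)$ by the Cauchy–Schwarz inequality and Lemma 2, applied with $d=1$ to the coordinates of $R$. ∎

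## Appendix B. Proof of Theorem 3

Write $p_\xi$ for the LDA probability function with parameter $\xi$, and let $J=K+KV$ be the number of coordinates of $\xi$. By (2), $p_\xi(x)$ is a polynomial in $\xi$ of degree at most $2N$ with nonnegative coefficients. Consequently, for $\lambda\ge1$,

$$
\xi\le\lambda\xi'\ \text{ coordinatewise}\quad\Longrightarrow\quad p_\xi\le\lambda^{2N}p_{\xi'}. \tag{9}
$$

Let $\Lambda(\xi)=\prod_{i=1}^m p_\xi(X^i)/p_{\xi^0}(X^i)$, so that $\Pi(A\mid X)=\int_A\Lambda\,d\Pi\big/\int\Lambda\,d\Pi$.

**Step 1: The denominator.** Let $\mu$ be the smallest positive coordinate of $\xi^0$. If $\|\xi-\xi^0\|_\infty\le\mu/(2mN)$, then $\xi\ge(1-\frac1{2mN})\xi^0$, and hence $\xi^0\le(1+\frac1{mN})\xi$. By (9), $\Lambda(\xi)\ge e^{-2}$. Assumption (P) now gives, almost surely,

$$
\int\Lambda\,d\Pi\ge D:=c\,e^{-2}\Big(\frac{\mu}{2mN}\Big)^b .
$$

**Step 2: Rounding.** Let $n=2JmN$. Round every coordinate of $\xi$ up to a multiple of $1/n$, renormalize each of the $K+1$ probability vectors, and call the result $\xi^*$. There are at most $(n+1)^J$ possible results, and $\xi\le(1+J/n)\xi^*$. By (9), $p_\xi\le e^{1/m}p_{\xi^*}$. Therefore

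$$
\Lambda(\xi)\le e\,\Lambda(\xi^*),\qquad d_H^2(p_\xi,p_{\xi^*})\le1-e^{-1/(2m)}\le\frac1{2m}.
$$

Let $A=\{\xi:d_H(p_\xi,p_{\xi^0})\ge\delta\}$. For $\xi\in A$, the triangle inequality gives $d_H^2(p_{\xi^*},p_{\xi^0})\ge\delta^2/2-1/(2m)$. By independence of the documents,

$$
\mathbb E\sqrt{\Lambda(\xi^*)}=\big(1-d_H^2(p_{\xi^*},p_{\xi^0})\big)^m\le e^{1/2-m\delta^2/2}.
$$

**Step 3: Conclusion.** Let $A^*=\{\xi^*:\xi\in A\}$. A probability is at most its square root, so

$$
\mathbb E\,\Pi(A\mid X)\le\Big(\frac eD\Big)^{1/2}\sum_{\zeta\in A^*}\mathbb E\sqrt{\Lambda(\zeta)}\le C'(mN)^{J+b/2}\,e^{-m\delta^2/2},
$$

where $C'$ does not depend on $m$, $N$ or $\delta$. Taking $\delta=C\epsilon_{m,N}$ with $C^2=2J+b+2$ proves (a). Parts (b) and (c) follow, with a larger $C$, from (a), the inverse bound (7) and $d_{TV}\le\sqrt2\,d_H$. ∎

## References

[1] A. Anandkumar, D. P. Foster, D. Hsu, S. M. Kakade and Y.-K. Liu. A spectral algorithm for latent Dirichlet allocation. *Advances in Neural Information Processing Systems* 25, 2012.

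[2] R. Arratia, A. D. Barbour and S. Tavaré. *Logarithmic Combinatorial Structures: A Probabilistic Approach.* European Mathematical Society, 2003.

[3] D. M. Blei, A. Y. Ng and M. I. Jordan. Latent Dirichlet allocation. *J. Mach. Learn. Res.* 3, 2003.

[4] D. M. Cifarelli and E. Regazzini. Distribution functions of means of a Dirichlet process. *Ann. Statist.* 18, 1990.

[5] R. E. Curto and L. A. Fialkow. Solution of the truncated complex moment problem for flat data. *Mem. Amer. Math. Soc.* 119, 1996.

[6] Y. de Castro and F. Gamboa. Exact reconstruction using Beurling minimal extrapolation. *J. Math. Anal. Appl.* 395, 2012.

[7] L. Dello Schiavo and E. Lytvynov. A Mecke-type characterization of the Dirichlet–Ferguson measure. arXiv:1706.07602.

[8] D. Do, S. Chakraborty, J. Terhorst and X. Nguyen. Dirichlet moment tensors and the correspondence between admixture and mixture of product models. arXiv:2509.25441, 2025.

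[9] S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28, 2000.

[10] S. Kunis, H. M. Möller and U. von der Ohe. Prony's method on the sphere. arXiv:1603.02020, 2016.

[11] V. Nguyen and N. Ho. The geometry of identifiability and recovery in categorical admixture models. arXiv:2612.41741, 2026.

[12] J. Pitman. *Combinatorial Stochastic Processes.* Lecture Notes in Mathematics 1875, Springer, 2006.

[13] A. Podosinnikova, F. Bach and S. Lacoste-Julien. Rethinking LDA: moment matching for discrete ICA. arXiv:1507.01784, 2015.

[14] P. J. Smith. A recursive formulation of the old problem of obtaining moments from cumulants and vice versa. *Amer. Statist.* 49, 1995.

[15] T. P. Speed. Cumulants and partition lattices. *Austral. J. Statist.* 25, 1983.

[16] R. A. Vandermeulen and C. D. Scott. An operator theoretic approach to nonparametric mixture models. *Ann. Statist.* 47, 2019.

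[17] S. Walker. New approaches to Bayesian consistency. *Ann. Statist.* 32, 2004.

[18] W. H. Wong and X. Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* 23, 1995.

[19] Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 2020.
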